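\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
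\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Arnold conjecture at every mass]{The Arnold conjecture for the\\ Gross--Pitaevskii equation at every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gross--Pitaevskii equation on the circle, with coefficients periodic in time, defines a Hamiltonian flow on the projective Hilbert space of states of a given mass. We prove the analogue of the Arnold conjecture for this flow at every mass. We assume only that the coupling has nonzero mean and that the ratio of the two periods is irrational. The nonlinearity is not smoothed, and there is no smallness, symmetry or Diophantine hypothesis. The period map has in fact a continuum of fixed points, and a continuum of periodic points of each minimal period. For constant coupling, almost every Floquet multiplier occurs at every mass. The solutions are continuous superpositions of infinitely many plane waves.
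\end{abstract}

\maketitle
\tableofcontents

\section{The Gross--Pitaevskii equation as a Hamiltonian PDE}

A Bose--Einstein condensate in a periodically driven ring is modelled by the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\del_tU=-\del_x^2U+V(x,t)\,U+c(x,t)\,|U|^2U,\qquad x\in S^1=\IR/2\pi\IZ .
\end{equation}
The potential $V$ describes the external field, and the coupling $c$ describes the interaction of the particles. Throughout, both are real, smooth and $T$-periodic in $t$. We write $[h]$ for the mean of a function over $x$, and $\la h\ra$ for its mean over $x$ and one period in $t$.

Equation \eqref{GP} is the Hamiltonian system of
$$H_t(U)=\big[\,|\del_xU|^2+V|U|^2+\tfrac12c|U|^4\,\big]$$
on the symplectic Hilbert space $L^2(S^1,\IC)$. Although $H_t$ is only densely defined, Bourgain \cite{Bo1,Bo2} showed that there is a global flow $\phi_t$ on all of $L^2$. This flow preserves the \emph{mass} $[|U|^2]$ and commutes with constant phases. For each $M>0$ it therefore descends to the projective Hilbert space
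$$\IP_M=\{U\in L^2(S^1,\IC):[|U|^2]=M\}/U(1).$$
A fixed point of $\phi_T$ on $\IP_M$ corresponds to a solution of mass $M$ with
$$U(x,t+T)=\lambda\,U(x,t)$$
for some $\lambda\in U(1)$, its \emph{Floquet multiplier}. The solutions found below are continuous and solve \eqref{GP} in the sense of distributions. For such a solution $i\del_tU+\del_x^2U$ is locally bounded, so it lies in Bourgain's uniqueness class and is an orbit of $\phi_t$.

When $T/\pi$ is irrational, the eigenvalues $e^{-iTm^2}$ of the free period map are dense in $U(1)$. Every possible multiplier is then surrounded by small divisors. One would like to choose $\lambda$ so that they are harmless. But $\lambda$ is the Lagrange multiplier of the mass constraint, and it is not known in advance once $M$ is prescribed. This conflict is the main difficulty of the problem.

\section{The equation with a mass reservoir}

We resolve the conflict by allowing part of the mass to sit at infinite frequency. Fix $M>0$, put $\omega=2\pi/T$, and rescale time so that $V$ and $c$ are functions on $\IT^2=(\IR/2\pi\IZ)^2$. Then \eqref{GP} reads
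$$-i\omega\del_tU-\del_x^2U+VU+c|U|^2U=0 .$$
Put $\tilde V=V-[V]$ and $\tilde c=c-[c]$.

\begin{definition}
The \emph{reservoir} of $u:\IT^2\to\IC$ is the function of time $R(u)=M-[|u|^2]$. For $\mu\in[0,\omega)$, the \emph{relaxed equation} is $\cF(u):=Du+\cN(u)=0$, where
$$D=-i\omega\del_t-\del_x^2-\mu,\qquad
\cN(u)=\big(\tilde V+2R(u)\,\tilde c+c|u|^2-2[c|u|^2]\big)u .$$
\end{definition}

\begin{proposition}\label{relaxed}
The relaxed equation has the following properties.
\begin{itemize}
\item[i)] It is variational: $d\cA(u)h=2\Re\la\bar h\,\cF(u)\ra$ for the action
$$\cA(u)=\big\la\bar uDu+\tilde V|u|^2+\tfrac12c|u|^4+2R(u)c|u|^2+R(u)^2c\big\ra .$$
\item[ii)] Its linearization is $\cL(u)=D+\cP(u)$ with $\cP(u)h=\cV h+\cW\bar h+\cS h$, where
\begin{gather*}
\cV=\tilde V+2R(u)\tilde c+2c|u|^2-2[c|u|^2],\qquad \cW=cu^2,\\
\cS h=-4\tilde cu\,\Re[\bar uh]-4u\,\Re[c\bar uh].
\end{gather*}
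In particular, $[\cV]=0$ for every $u$.
\item[iii)] The reservoir of a smooth solution is constant in time.
\item[iv)] Let $u$ be a continuous solution with $R(u)\equiv0$, and let $\Theta(t)$ satisfy $\omega\Theta'=\mu+[V]+2[c|u|^2]$. Then $U=e^{-i\Theta}u$ solves \eqref{GP}, has mass $M$, and has Floquet multiplier
\begin{equation}\label{multiplier}
\lambda=\exp\big(-iT(\mu+\la V\ra+2\la c|U|^2\ra)\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Parts i) and ii) follow by differentiation, using $dR(u)h=-2\Re[\bar uh]$. Part iii) holds because $\cN(u)$ is a real function times $u$. Part iv) follows by substitution.
\end{proof}

The identity $[\cV]=0$ is the reason for this form of the equation. It ensures that at high frequency the small divisors of $\cL(u)$ are, to sufficient accuracy, those of $D$. These depend on $\mu$ but not on $u$.

\section{Statement of the main theorem}

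In finite dimensions the Arnold conjecture for projective space is the following result.

\begin{theorem}[\cite{Fo}]
Every Hamiltonian diffeomorphism of $\IC\IP^n$ has at least $n+1$ fixed points.
\end{theorem}

Fabert \cite{Fa1} asked for the analogue for nonlinear Schr\"odinger equations: does $\phi_T$ have infinitely many fixed points on projective Hilbert space? His motivating example is \eqref{GP}. His theorem concerns a modified equation, in which $U$ is convolved with a smoothing kernel inside the nonlinearity. It assumes that the Hofer norm of the nonlinearity is less than $\pi/4$ and that the kernel vanishes on nearly resonant frequencies. We answer the question for \eqref{GP} itself.

\begin{theorem}\label{main}
Assume that $T/\pi$ is irrational and that $\la c\ra\neq0$. Then the following holds for every $M>0$.
\begin{itemize}
\item[i)] The map $\phi_T:\IP_M\to\IP_M$ has a continuum of fixed points. More precisely, for almost every $\mu\in\IR$ there is a continuous solution $U$ of \eqref{GP} with mass $M$ and Floquet multiplier \eqref{multiplier}.
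\item[ii)] For every integer $p\geq1$, the map $\phi_T:\IP_M\to\IP_M$ has a continuum of periodic points of minimal period $p$, all represented by continuous solutions.
\end{itemize}
\end{theorem}

If $c$ does not depend on $x$, then $\la c|U|^2\ra=\la c\ra M$. In this case almost every $\lambda\in U(1)$ is a Floquet multiplier at every given mass. Both this and the continuum of fixed points contrast with finite dimensions, where a generic Hamiltonian diffeomorphism has only finitely many fixed points.

The ratio $T/\pi$ may be a Liouville number. On the other hand, we do not treat rational ratios or couplings of mean zero, and we do not claim that the solutions have finite energy.

\begin{remark}
We comment on earlier work and on the sources of our tools.
\begin{itemize}
\item[i)] The Floer theoretic approach was continued in \cite{Fa2,FL}, again for regularizing nonlinearities. Its treatment of small divisors in \cite{FL} uses a Diophantine period. The global theorem of Rabinowitz \cite{Ra} on the wave equation avoids small divisors by taking a rational ratio of the periods. Symplectic rigidity does not pass to Hilbert space by itself: non-squeezing holds for \eqref{GP} by \cite{Bo2}, but it fails for general symplectomorphisms \cite{Ab}.
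\item[ii)] KAM and Nash--Moser methods give periodic and quasi-periodic solutions for local nonlinearities, see \cite{CW,KP,Bo3,Be}. These results are perturbative and hold on Cantor sets of parameters. We know of no earlier result for \eqref{GP} in which the coefficients and the mass are all prescribed arbitrarily.
\item[iii)] Adding sparse high modes one at a time is familiar from the construction of almost periodic solutions \cite{Po,BMP,BGR}. In those works the new modes bring new frequencies. Here all modes must lock to the same period, and their masses must add up to a given number.
\item[iv)] Subtracting $2[c|u|^2]u$ is Wick ordering. Its relation to mass escaping to high frequency appears in \cite{Mol,OS}. The use of growing spectral gaps to obtain summable effective couplings goes back to Floquet theory \cite{Ho}. Proposition \ref{equal} is a variant of Struwe's monotonicity trick \cite{St}.
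\end{itemize}
\end{remark}

The proof uses no Floer curves. We fix a typical $\mu$ and start from $u=0$, with all the mass in the reservoir. We then move mass from the reservoir into a plane wave of very high frequency $N$. The nonlinearity forces the mass of this wave to be proportional to its detuning $N^2-\mu$ modulo $\omega$. By equidistribution, we can therefore withdraw approximately any small amount we like, without changing $\mu$. The phases of the waves are found by maximizing the action in finitely many variables. The maximum may be degenerate, but for typical $\mu$ all maximizers leave the same reservoir. This allows us to empty the reservoir at a geometric rate without overdrawing it.

Section 4 treats the finite-dimensional variational problem. Section 5 contains the small divisor analysis needed to add one wave. In Section 6 we pass to infinitely many waves and prove the main theorem. The appendix supplies the version of the Nash--Moser iteration that we use.

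From now on $\omega$ is irrational and $\la c\ra>0$. For $\la c\ra<0$ the same proofs apply with minima in place of maxima.

\section{Solutions with finitely many waves}

We call $\nu=(m,k)\in\IZ^2$ a \emph{site} on the \emph{line} $m$. On $e^{i(mx+kt)}$ the operator $D$ acts by
$$D(\nu)=\omega k+m^2-\mu .$$
A site is \emph{resonant} if $|D(\nu)|\le\omega$. Put $|\nu|=|m|+|k|$ and $|u|_s=\sum_\nu(1+|\nu|)^s|\hat u(\nu)|$. Let $\IW$ be the Wiener algebra, with norm $|\cdot|_0$.

\begin{definition}\label{regular}
A \emph{regular family} at $\mu$ consists of a finite set $\cB$ of resonant sites, a closed polydisc $P\subset\IC^{\cB}$ with centre $0$ and rational radii, and a continuous map $P\to C^\infty(\IT^2)$, $z\mapsto u_z$. With $Q$ the projection that deletes the Fourier coefficients in $\cB$, we require:
\begin{itemize}
\item[i)] $\hat u_z|_{\cB}=z$ and $Q\cF(u_z)=0$.
\item[ii)] $Q\cL(u_z)$ is injective on $Q\IW$. If $\cB\ne\emptyset$, there is a constant $C$ with $|h|_0\le C|Q\cL(u_z)h|_4$ for all $z$ and all smooth $h=Qh$.
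\item[iii)] $\Phi(z)=\cA(u_z)$ attains its maximum only in the interior of $P$.
\end{itemize}
The functions $u_z$ at which $\Phi$ is maximal are the \emph{maximizers} of the family. For $\cB=\emptyset$ we allow only $u=0$.
\end{definition}

The family $u=0$ is regular unless $\mu$ is an eigenvalue of the self-adjoint operator $-i\omega\del_t-\del_x^2+\tilde V+2M\tilde c$ on $L^2(\IT^2)$. This excludes countably many $\mu$.

We use two Taylor formulas. If $u$ and $u'=u+h$ are smooth and bounded in $|\cdot|_4$, then
\begin{gather}
\cF(u')=\cF(u)+\cL(u)h+\cT,\qquad |\cT|_4\le C|h|_4|h|_0,\label{taylor1}\\
\cA(u')-\cA(u)=\Re\big\la\bar h\,(\cF(u)+\cF(u'))\big\ra+O(|h|_0^3).\label{taylor2}
\end{gather}
The second is the trapezoidal rule, which is exact for the term containing $D$.

\begin{proposition}\label{solves}
Every maximizer of a regular family solves $\cF(u)=0$.
\end{proposition}

\begin{proof}
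We may assume $\cB\neq\emptyset$. Let $h=u_{z'}-u_z$ with $z'$ close to $z$. By \eqref{taylor1},
$$Q\cL(u_z)Qh=-Q\cP(u_z)(1-Q)h-Q\cT .$$
Hence $|h|_0\le C|z'-z|+C|h|_4|h|_0$. Since $|h|_4$ is small, $|h|_0\le C|z'-z|$. Both $\cF(u_z)$ and $\cF(u_{z'})$ have Fourier support in $\cB$. So \eqref{taylor2} shows that $\Phi$ is differentiable, with gradient $2\widehat{\cF(u_z)}|_{\cB}$. This vanishes at an interior maximum.
\end{proof}

\begin{proposition}\label{equal}
For all but countably many $\mu$, every regular family at $\mu$ has the property that all its maximizers have the same mass.
\end{proposition}

\begin{proof}
Otherwise, choose for each of uncountably many $\mu$ a family $u^\mu_z$ without this property. Let $m_-(\mu)<m_+(\mu)$ be the least and the greatest mass of its maximizers. After passing to an uncountable subset we may assume the following for some integer $n$:
\begin{itemize}
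\item $\cB$ and $P$ do not depend on $\mu$;
\item $|u_z^\mu|_4$ and the constant in Definition \ref{regular} ii) are at most $n$;
\item $m_+(\mu)-m_-(\mu)\ge1/n$.
\end{itemize}
By separability we may also assume that $\sup_z|u^\mu_z-u^{\mu'}_z|_4$ is as small as we please, in terms of $n$, for all remaining $\mu$ and $\mu'$.

Let $\Delta=\mu'-\mu>0$ and $h=u^{\mu'}_z-u^\mu_z$. Then $h=Qh$ and $Q\cF_\mu(u_z^{\mu'})=\Delta\,Qu_z^{\mu'}$. As in the previous proof, \eqref{taylor1} gives $|h|_0\le C\Delta$. By \eqref{taylor2} and $\cA_{\mu'}(u)=\cA_\mu(u)-\Delta\la|u|^2\ra$,
$$\Phi_{\mu'}(z)=\Phi_\mu(z)-\Delta\la|u^\mu_z|^2\ra+O(\Delta^2).$$
In this formula $u_z^\mu$ may be replaced by $u_z^{\mu'}$. Evaluating it at maximizers gives
\begin{align*}
\max\Phi_{\mu'}&\ge\max\Phi_\mu-\Delta\,m_-(\mu)-C\Delta^2,\\
\max\Phi_{\mu}&\ge\max\Phi_{\mu'}+\Delta\,m_+(\mu')-C\Delta^2 .
\end{align*}
Therefore $m_+(\mu')\le m_+(\mu)-1/n+2C\Delta$. Along any chain $\mu_1<\dots<\mu_r$ this yields
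$$0\le m_+(\mu_r)\le n^2-(r-1)/n+2C\omega .$$
So $r$ is bounded, a contradiction.
\end{proof}

The next lemma describes a single wave in the limit of infinite frequency. Here $J$ will be its mass, $\delta$ its detuning, and $g(t)$ its amplitude.

\begin{lemma}\label{wave}
There is $I_*>0$, depending only on $\omega$ and $c$, with the following property. Let $0<I\le I_*$, $J\in[I/2,I]$ and $\delta=\la c\ra J$, and let $r>0$ be rational with $2I\le r^2\le3I$.
\begin{itemize}
\item[i)] For $|\zeta|\le r$ there is a smooth periodic function $g=g_\zeta(t)$ with mean $\zeta$ and $|g-\zeta|_4\le CI^{3/2}$ such that
$$(\delta-i\omega\del_t)g-[c]|g|^2g$$
is constant. It depends smoothly on $\zeta$. If $h(t)\in\IW$ has mean zero and $(\delta-i\omega\del_t)h-[c](2|g|^2h+g^2\bar h)$ is constant, then $h=0$.
\item[ii)] The function $\Psi(\zeta)=\la\bar g(\delta-i\omega\del_t)g-\frac12[c]|g|^4\ra$ attains its maximum over $|\zeta|\le r$ only at interior points. At these points $|g|^2\equiv J$ and $|\zeta|\ge\sqrt I/2$.
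\item[iii)] At least half of all $\vartheta\in\IR/\omega\IZ$, in measure, satisfy
\begin{equation}\label{side}
\dist(\delta+j^2+j\vartheta,\omega\IZ)\ge\sqrt I\,|j|^{-3/2}\quad\text{for all }j\in\IZ\setminus\{0\}.
\end{equation}
For a real representative of such a $\vartheta$, put $D_j(l)=\delta+j^2+j\vartheta+\omega l$, and put $\psi=[c]g_\zeta^2$. Then for $j\geq1$ the system
\begin{equation}\label{sideband}
D_{\pm j}(l)\,a_{\pm j}(l)+\sum_{l'}\hat\psi(l+l')\,\overline{a_{\mp j}(l')}=0\qquad(l\in\IZ)
\end{equation}
has no nonzero solution with $a_{\pm j}\in\ell^1(\IZ)$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $I_*$ so small that $|\delta|\le\min(\omega/2,1/4)$. On functions of mean zero, $\delta-i\omega\del_t$ then has an inverse of norm at most $2/\omega$. Part i) follows from the contraction principle, and $g$ is smooth because it solves an ordinary differential equation.

We have $\Psi=\la c\ra(J|\zeta|^2-\frac12|\zeta|^4)+O(I^3)$. So the maximum is of order $I^2$ and is not attained on the boundary. At a maximum the constant in i) vanishes. Then $|g|^2$ is a constant $J'>0$, and the argument of $g$ has derivative $([c]J'-\delta)/\omega$. Periodicity gives $\la c\ra J'-\delta\in\omega\IZ$, and hence $J'=J$ by smallness. This proves ii).

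The set where \eqref{side} fails has measure $O(\sqrt I)$. Assume \eqref{side}, and note that
$$D_j(l)+D_{-j}(l')=2\delta+2j^2+\omega(l+l').$$
If $\omega|l+l'|\le j^2$, one of the two divisors has modulus at least $j^2/4$, so their product has modulus at least $\sqrt I/4$. Otherwise their product has modulus at least $Ij^{-3}\ge I(\omega|l+l'|)^{-3/2}$. Since $|\psi|_4\le CI$, in both cases
$$\frac{|\hat\psi(l+l')|}{|D_j(l)D_{-j}(l')|}\le\frac{C}{(1+|l+l'|)^2}.$$
Eliminating $a_{-j}$ from \eqref{sideband} gives $\|a_j\|_{\ell^1}\le C|\psi|_0\|a_j\|_{\ell^1}\le CI\|a_j\|_{\ell^1}$. So $a_j=0$ if $I_*$ is small, and then $a_{-j}=0$.
\end{proof}

\section{Adding a wave in the presence of small divisors}

For a site $\nu_*=(N,k_*)$ we write $e_*=e^{i(Nx+k_*t)}$. The aim of this section is the following inductive step.

\begin{proposition}\label{add}
For almost every $\mu\in[0,\omega)$ the following holds. Let a regular family at $\mu$ with sites $\cB$ be given, together with $0<I\le I_*$, $\eps>0$, and integers $p\ge1$ and $k_0$. Then there are $J\in[I/2,I]$, a site $\nu_*=(N,k_*)$ with $N$ arbitrarily large and $k_*\equiv k_0\bmod p$, and a regular family at $\mu$ with sites $\cB\cup\{\nu_*\}$, with the following property.

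For every maximizer $u'$ of the new family there are a maximizer $u$ of the old family and a function $g(t)$ with $|g|_0\le2\sqrt I$ such that
$$|u'-u-ge_*|_0\le\eps,\qquad \big|\la|u'|^2\ra-\la|u|^2\ra-J\big|\le\eps,\qquad|\hat u'(\nu_*)|\ge\sqrt I/3 .$$
\end{proposition}

We need norms in which the new wave counts as a function of low frequency. For $N\geq1$ put $\nu_N=(N,-\lfloor N^2/\omega\rfloor)$ and
$$w(\nu)=1+\min_{q\in\IZ}\big(|q|+|\nu-q\nu_N|\big),\qquad\|u\|_s=\sum_\nu w(\nu)^s|\hat u(\nu)|,$$
where $s\ge0$ is an integer. For fixed $N$ this norm is equivalent to $|u|_s$. Moreover $\|u\|_s\le|u|_s$ and $\|u\|_0=|u|_0$. The weight is even and subadditive, so
\begin{equation}\label{weight}
|w(\nu+b)^s-w(\nu)^s|\le C_s\big(w(b)w(\nu)^{s-1}+w(b)^s\big)\qquad(s\geq1),
\end{equation}
and $\|uv\|_s\le C_s(\|u\|_s\|v\|_0+\|u\|_0\|v\|_s)$.

At most $CL^3$ sites have weight at most $L$, so $\sum_bw(b)^{-4}\le C$. We also have
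\begin{equation}\label{vertical}
|l|\le Cw(0,l)^2 .
\end{equation}
Indeed, the minimizing $q$ satisfies $|q|N\le w(0,l)$, and $|l|\le w(0,l)+|q|N^2/\omega$. \emph{All constants in this section are independent of $N$.}

Next we locate the lines on which a given frequency can couple two small divisors. For $b=(j,l)$, let $Y_b\subset\IR$ consist of the following at most four numbers:
\begin{itemize}
\item the number $j$;
\item the number $y_b=(j^2-\omega l)/2j$, if $j\neq0$;
\item the real parts of the roots of $m\mapsto m^2+(m-j)^2+\omega l$.
\end{itemize}
Put $\chi_b(m)=(1+\dist(m,Y_b))^{-1}$ and $\Lambda(\nu)=1+|D(\nu)|$. For $\nu=(m,k)$ we have
\begin{align*}
D(\nu-b)-D(\nu)&=-2j(m-y_b)\qquad(j\neq0),\\
D(b-\nu)+D(\nu)&=m^2+(m-j)^2+\omega l-2\mu .
\end{align*}
Consequently
\begin{equation}\label{pairs}
\frac1{\Lambda(\nu)\Lambda(\nu-b)}\le C\chi_b(m)\quad(j\ne0),\qquad
\frac1{\Lambda(\nu)\Lambda(b-\nu)}\le C\chi_b(m)^2 .
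\end{equation}
Define
$$\rho_m=\sup_b\,w(b)^{-4}\chi_b(m)^{3/2}\in(0,1].$$
These numbers depend on $N$ but not on $\mu$. They satisfy
\begin{equation}\label{rho}
\sum_m\rho_m\le C,\qquad\chi_b(m)\le w(b)^3\rho_m^{2/3},\qquad\rho_m\ge w(m,k)^{-4}.
\end{equation}
The last inequality holds because $\chi_b(m)=1$ whenever $b$ lies on the line $m$. We call $N$ \emph{$\gamma$-good} for $\mu$ if
$$|D(m,k)|\ge\gamma\rho_m\qquad\text{for all }(m,k)\in\IZ^2 .$$

\begin{lemma}\label{choice}
For almost every $\mu$ the following holds. Given $I$, $p$ and $k_0$ as above, there are $\gamma>0$, $J\in[I/2,I]$, a number $\vartheta$ satisfying \eqref{side} with $\delta=\la c\ra J$, and a sequence of sites $\nu_*=(N,k_*)$ with $N\to\infty$, such that:
\begin{itemize}
\item[i)] every $N$ is $\gamma$-good, and $k_*\equiv k_0\bmod p$;
\item[ii)] $D(\nu_*)\to\delta$, and $2N\to\vartheta$ modulo $\omega$;
\item[iii)] for each $j\ge1$, the distance from $4jN$ to the perfect squares tends to infinity.
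\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rho}, each $N$ fails to be $\gamma$-good only for a set of $\mu$ of measure at most $C\gamma$. Let $\beta_\gamma(\mu)$ be the lower density of the integers $N$ that are not $\gamma$-good for $\mu$. Fatou's lemma gives $\int\beta_\gamma\,d\mu\le C\gamma$. Since $\beta_\gamma$ is monotone in $\gamma$, we have $\beta_\gamma(\mu)\to0$ as $\gamma\to0$ for almost every $\mu$. Fix such a $\mu$.

Let $K\subset\IR/p\omega\IZ\times\IR/\omega\IZ$ be the compact set of pairs $(\delta,\vartheta)$ that satisfy \eqref{side} and $\delta/\la c\ra\in[I/2,I]$. By Lemma \ref{wave} it has normalized measure $\beta>0$. Choose $\gamma$ with $\beta_\gamma(\mu)<\beta$.

Since $\omega$ is irrational, the points $(N^2+\omega k_0-\mu,\,2N)$ are equidistributed in this torus by Weyl's theorem \cite{We}. So, for each $n$, the integers $N$ whose point is within $1/n$ of $K$ have lower density at least $\beta$. The integers $N$ for which some $4jN$ with $1\le j\le n$ is within $n$ of a square have density zero. Hence there are arbitrarily large $\gamma$-good $N$ that lie in the first set and not in the second. Choose one for each $n$, and pass to a subsequence whose points converge in $K$.
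\end{proof}

We fix these data and let $N$ run through the sequence. From now on $Q$ deletes the sites in $\cB\cup\{\nu_*\}$. For $z\in P$ and $|\zeta|\le r$ put
$$v=u_z+g_\zeta e_* .$$
Since $\nu_*-\nu_N$ is bounded, $\|v\|_s\le C_s$ for every $s$. Constants may now depend on the old family and on $\gamma$.

For small $\eta>0$ define the set of \emph{exceptional sites}
$$\Sigma_\eta=\{(m,k):\rho_m\ge\eta,\ \Lambda(m,k)\le1/\eta\}.$$
By \eqref{rho} its cardinality is bounded independently of $N$. We estimate $\cL(u)$ first away from these sites and then on them.

Let $u$ be smooth with $\|u-v\|_{12}\le1$. Define the even sequence
$$\mathfrak m(b)=\mathbf 1_{b=0}+w(b)^8\sum_A\big(|\hat A(b)|+|\hat A(-b)|\big),$$
where $A$ runs over $\cV$, $\cW$, $u$, $cu$ and $\tilde cu$. For a nonnegative sequence $H$ put
$$\sK H=\mathfrak m*\mathfrak m*\mathfrak m*\mathfrak m*\big(H+H(-\,\cdot)\big).$$
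The Fourier coefficients of $\cP(u)h$ are bounded by $C\sK|\hat h|$. We use the norms $\|\cdot\|_s$ for sequences as well. Then $\|\sK H\|_0\le C\|H\|_0$, and \eqref{weight} gives, for $s\ge1$,
\begin{equation}\label{K}
\|\sK H\|_s\le C\|H\|_s+C_s\big(\|H\|_{s-1}+(1+\|u\|_{s+8})\|H\|_0\big).
\end{equation}
The first constant does not depend on $s$.

\begin{lemma}\label{far}
Let $h\in Q\IW$, $f=Q\cL(u)h\in\IW$ and $H=\Lambda|\hat h|$. Then $H\le|\hat f|+C\sK|\hat h|$ everywhere, and
$$|\hat h|\le Cw^4\,\sK|\hat f|+C\eta^{1/3}\,\sK H\qquad\text{outside }\Sigma_\eta .$$
The constants do not depend on $\eta$.
\end{lemma}

\begin{proof}
The first inequality is immediate from $Dh=f-Q\cP h$. Let $\Pi$ be the projection onto the resonant sites. Let $G$ be the Fourier multiplier equal to $1/D$ on the other sites and to $0$ on the resonant ones. The deleted sites are resonant, so
\begin{equation}\label{G}
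(1-\Pi)h=Gf-G\cP h .
\end{equation}
Each contribution of $\cS$ to a site on the line $m$ contains a Fourier coefficient of $u$ or $\tilde cu$ at some $b$ on the line $m$. For this $b$ we have $\chi_b(m)=1$.

Suppose first that $\nu=(m,k)$ is not resonant. Since $[\cV]=0$, we can apply \eqref{pairs} and \eqref{rho} to get
$$|\widehat{G\cP h}(\nu)|\le C\min\big(\rho_m^{2/3},\Lambda(\nu)^{-1}\big)\,\sK H(\nu).$$
With \eqref{G} this proves the claim at $\nu$.

Now let $\nu=(m,k)$ be resonant and not deleted. By \eqref{G}, at this site
$$Dh=f-\cP Gf-\cP\Pi h+\cP G\cP h .$$
We claim that the last two terms are bounded by $C\rho_m^{4/3}\sK H(\nu)$. The lemma then follows on dividing by $|D(\nu)|\ge\gamma\rho_m\ge\gamma w(\nu)^{-4}$.

In $\cP\Pi h$ both sites involved are resonant. By \eqref{pairs}, only frequencies $b$ with $1\le C\chi_b(m)^2$ occur, and the claim follows from \eqref{rho}.

In $\cP G\cP h$, let $b$ be the frequency of the outer coefficient of the left factor $\cP$, and $b'$ that of the right factor. Put $W=w(b)+w(b')$. We write $\hat h$ in terms of $H/\Lambda$ and list the factor gained in each case.
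\begin{itemize}
\item The left factor is $\cS$. Then $\chi_b(m)=1$.
\item The left factor is $\cW$. Then $|G(b-\nu)|\le C\chi_b(m)^2$.
\item The factors are $\cV$ and $\cS$. Then $b+b'$ lies on the line $m$, so $\chi_{b+b'}(m)=1$.
\item The factors are $\cV$ and $\cW$. Then $h$ is evaluated at $b+b'-\nu$, where $1/\Lambda\le C\chi_{b+b'}(m)^2$.
\item Both factors are $\cV$, and $b+b'$ is not on the line $0$. Then $1/(\Lambda(\nu-b)\Lambda(\nu-b-b'))\le C\chi_b(m)\chi_{b+b'}(m)$.
\end{itemize}
By \eqref{rho}, each of these cases contributes a factor at most $CW^6\rho_m^{4/3}$.

It remains to treat two factors $\cV$ with $b=(j,l)$ and $b'=(-j,l')$, where $j\neq0$. Here there is a cancellation. Symmetrizing in $b$ and $b'$, the sum of these terms equals
$$\frac12\sum\hat\cV(b)\hat\cV(b')\big(G(\nu-b)+G(\nu-b')\big)\hat h(\nu-b-b').$$
If $m$ is within a bounded distance of $y_b$ or $y_{b'}$, we use that $G$ is bounded. Otherwise $|D(\nu-b)|\ge|j||m-y_b|$, the same holds for $b'$, and both sites are nonresonant. By \eqref{vertical},
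$$|D(\nu-b)+D(\nu-b')|=|2D(\nu)+2j^2-\omega(l+l')|\le Cj^2W^2 .$$
In either case
$$|G(\nu-b)+G(\nu-b')|\le CW^2\big(\chi_b(m)^2+\chi_{b'}(m)^2\big)\le CW^8\rho_m^{4/3}.$$
The powers of $W$ are absorbed by the weight in $\mathfrak m$. This proves the claim.
\end{proof}

\begin{lemma}\label{near}
For every small $\eta>0$ there is $\kappa\in(0,1)$ such that, for all large $N$, all $(z,\zeta)$, all $u\in\IW$ with $|u-v|_0\le\kappa$, and all $h\in Q\IW$,
$$\sum_{\nu\in\Sigma_\eta}|\hat h(\nu)|\le\tfrac18|h|_0+\kappa^{-1}|Q\cL(u)h|_0 .$$
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence we then have parameters converging to some $(z,\zeta)$, and functions $u_N$ and $h_N=Qh_N$ with
$$|u_N-u_z-g_\zeta e_*|_0\to0,\qquad|h_N|_0=1,\qquad|Q\cL(u_N)h_N|_0\to0 .$$
Since $\Sigma_\eta$ has bounded cardinality, there are also sites $\sigma_N\in\Sigma_\eta$ at which $|\hat h_N|$ is bounded below. The equation shows that $|Dh_N|_0$ is bounded.

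Write $u=u_z$ and $g=g_\zeta$. Up to errors tending to zero in $\IW$, the coefficients of $\cP(u_N)$ are
$$\cV=\cV(u)+2c\bar uge_*+2cu\bar g\bar e_*,\qquad\cW=cu^2+2cuge_*+cg^2e_*^2,$$
and $\cS$ is formed with $u+ge_*$.

We evaluate $\cP(u_N)h_N$ along any sequence of sites $(m,k)$ on which $D$ is bounded. Truncating the Fourier series of the smooth functions that multiply the powers of $e_*$ causes an error that is small uniformly in $N$. After truncation there are boundedly many terms, each containing one coefficient $\hat h_N(m',k')$. Only terms with $D(m',k')$ bounded survive in the limit. We determine these, writing $j$ for the bounded spatial frequency of the smooth function and using $\omega k_*=-N^2+O(1)$.
\begin{itemize}
\item For $\cV(u)$ we have $m-m'=j\neq0$ and $m^2-m'^2=O(1)$. For $cu^2$ we have $m^2+m'^2=O(1)$. In both cases $m$ and $m'$ are bounded.
\item For $2c\bar uge_*$ we have $m-m'=N+j$ and $m^2-m'^2=N^2+O(1)$. This forces $m=N$ and $m'=-j$. For the conjugate term the roles of $m$ and $m'$ are exchanged.
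\item For $2cuge_*$ we have $m+m'=N+j$ and $m^2+m'^2=N^2+O(1)$. Then $(m-m')^2=(N-j)^2+O(1)$, so $\{m,m'\}=\{N,j\}$.
\item For $cg^2e_*^2$ we have $m+m'=2N+j$ and $m^2+m'^2=2N^2+O(1)$. Then $(m-m')^2=-4jN+O(1)$. By Lemma \ref{choice} iii), $j=0$, and $m-N=N-m'$ is bounded.
\item Each term of $\cS$ has the form $A\,\Re[\bar Bh]$. It links sites $a+(0,n)$ and $a'\pm(0,n)$, where $a$ and $a'$ are frequencies of $A$ and $B$. Write $a=q\nu_*+(j,l)$ with $q\in\{0,1\}$, so that $D(a)=2qNj+O(1)$, and likewise for $a'$. Boundedness of $D$ at both sites requires $qj=\pm q'j'$. One of $A$ and $B$ is a multiple of $u+ge_*$, for which this product is zero. Hence each of $m$ and $m'$ is bounded or equal to $N$.
\end{itemize}

Choose integers $n_N$ with $2N-\omega n_N\to\vartheta$. Along a further subsequence the following limits exist, and they define summable sequences:
\begin{gather*}
\hat h^0(\nu)=\lim\hat h_N(\nu),\qquad\hat h^*(l)=\lim\hat h_N(\nu_*+(0,l)),\\
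a_j(l)=\lim\hat h_N(\nu_*+(j,l-jn_N))\qquad(j\ne0).
\end{gather*}

On bounded sites, the surviving terms that contain $h^*$ add up to
$$\big(4cu-4\tilde cu-4[c]u\big)\Re(\bar gh^*)=0 .$$
Thus $h^0$ lies in the kernel of the linearized operator of the old family, and $h^0=0$ by Definition \ref{regular} ii).

On the line $N$, the surviving terms that contain $h^*$ add up to
$$[c]g^2\bar h^*-4[c]g\,\Re(\bar gh^*)=-[c]\big(2|g|^2h^*+g^2\bar h^*\big).$$
The site $\nu_*$ is deleted, so Lemma \ref{wave} i) gives $h^*=0$.

On the lines $N\pm j$ with $j\geq1$, the limit equation is \eqref{sideband}. Hence all $a_j$ vanish.

Along a subsequence, the line $m$ of $\sigma_N$ is either fixed, or at a fixed distance from $N$, or satisfies $|m|\to\infty$ and $|m-N|\to\infty$. Since $D(\sigma_N)$ is bounded, in the first two cases we have just shown that $\hat h_N(\sigma_N)\to0$. In the third case no term of $\cP$ survives, so $D(\sigma_N)\hat h_N(\sigma_N)\to0$. But $|D(\sigma_N)|\ge\gamma\eta$ because $N$ is $\gamma$-good. In all cases we have a contradiction.
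\end{proof}

\begin{lemma}\label{inverse}
There is $\kappa>0$ such that, for all large $N$ and all smooth $u$ with $\|u-v\|_{12}\le\kappa$, the following holds. The operator $Q\cL(u)$ is injective on $Q\IW$, and for smooth $f=Qf$ the equation $Q\cL(u)h=f$ has a smooth solution $h=Qh$. It satisfies $\|h\|_0\le C\|f\|_4$ and
\begin{equation}\label{tame}
\|h\|_s\le C_s\big(\|f\|_{s+4}+(1+\|u\|_{s+12})\|f\|_4\big)\qquad(s\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We first prove the estimates for a solution with $\|h\|_s<\infty$. Put $E_0=\|f\|_4$ and, for $s\geq1$,
$$E_s=\|f\|_{s+4}+\|h\|_{s-1}+(1+\|u\|_{s+12})(\|h\|_0+\|f\|_0).$$
Lemma \ref{far} and \eqref{K} give
$$\|h\|_s\le C\eta^{1/3}\|h\|_s+C_sE_s+\sum_{\nu\in\Sigma_\eta}w(\nu)^s|\hat h(\nu)|,$$
where $C$ is independent of $s$ and $\eta$. Fix $\eta$ with $C\eta^{1/3}\le1/4$, and take $\kappa$ from Lemma \ref{near}.

Apply that lemma to the function $h_s$ with coefficients $w^s\hat h$. The weight commutes with $D$ and $Q$. Estimating its commutator with $\cP$ by \eqref{weight} gives $|Q\cL(u)h_s|_0\le C_sE_s$. So the sum over $\Sigma_\eta$ is at most $\frac18\|h\|_s+C_sE_s$, and therefore $\|h\|_s\le C_sE_s$. The case $s=0$ gives injectivity and the first estimate. Induction on $s$ gives \eqref{tame}.

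To prove existence, fix $N$. Let $D_\alpha$ be obtained from $D$ by replacing all values of modulus less than $\alpha$ by $\alpha$. For small $\alpha>0$ the estimates hold uniformly with $D_\alpha$ in place of $D$. Indeed, $G$ is unchanged and $|D_\alpha|\ge|D|$, so Lemma \ref{far} persists. In Lemma \ref{near} we only add $2\alpha\kappa^{-1}|h|_0$ to the right-hand side.

By \eqref{pairs} and $[\cV]=0$, the operator $D_\alpha^{-1}Q\cP D_\alpha^{-1}$ is compact for each norm $\|\cdot\|_s$. Hence $D_\alpha^{-1}Q\cP$ has compact square, and the Fredholm alternative applies to $1+D_\alpha^{-1}Q\cP$. This operator is injective, so the modified equation has a smooth solution $h_\alpha$. By \eqref{tame}, a subsequence converges in $C^\infty$ as $\alpha\to0$.
\end{proof}

\begin{proof}\emph{(of Proposition \ref{add})}
We begin with an approximate solution. Write $u=u_z$ and $g=g_\zeta$. Spatial means of a smooth function times $e_*^{\pm1}$ or $e_*^{\pm2}$ tend to zero in every norm $\|\cdot\|_s$. Expanding $\cN(u+ge_*)$, we find, up to such errors,
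$$\cN(v)=\cN(u)-[c]|g|^2g\,e_*+A_1e_*+A_2e_*^2+A_{-1}\bar e_*,$$
where
$$A_1=g\big(\cV(u)-\tilde c|g|^2\big),\qquad A_2=c\bar ug^2,\qquad A_{-1}=cu^2\bar g .$$
Note that $[A_1]=0$. By Definition \ref{regular} i), Lemma \ref{wave} i) and $D(\nu_*)\to\delta$, only the three terms containing the $A_q$ contribute to $Q\cF(v)$ in the limit.

Truncate each $A_q$ to frequencies $|j|,|l|\le N^{1/4}$, and let $A$ be the sum of the three truncated terms. We have
$$D(q\nu_*+(j,l))=(q^2-q)N^2+2qNj+j^2+\omega l+O(1),$$
and $j\neq0$ if $q=1$. So $|D|\ge N$ on the Fourier support of $A$. Put
$$v_0=v-D^{-1}A-\hat u(\nu_*)e_* .$$
Then $v_0$ has the coefficients $(z,\zeta)$ on $\cB\cup\{\nu_*\}$. For every $s$, and uniformly in $(z,\zeta)$,
$$\|v_0-v\|_s\to0,\qquad\|Q\cF(v_0)\|_s\to0 .$$

By Lemma \ref{inverse}, we can apply Lemma \ref{NM} of the appendix for large $N$. It gives smooth functions $u'_{z,\zeta}$, depending continuously on $(z,\zeta)$, with the same coefficients on $\cB\cup\{\nu_*\}$, such that $Q\cF(u'_{z,\zeta})=0$ and $\|u'_{z,\zeta}-v\|_{12}\to0$ uniformly. This is property i) of Definition \ref{regular}. Property ii) follows from Lemma \ref{inverse}.

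It remains to compare actions. Both $|Du'|_0$ and $|Dv|_0$ are bounded, and $|u'-v|_0\to0$. Hence $\cA(u')-\cA(v)\to0$. In the limit the cross terms between $u$ and $ge_*$ average out, and the reservoir becomes $R(u)-|g|^2$. The terms of $\cA$ that do not contain $D$ therefore change, in passing from $u$ to $v$, by the mean of
\begin{align*}
2|g|^2[c|u|^2]+\tfrac12[c]|g|^4&-2|g|^2[c|u|^2]+2(R(u)-|g|^2)[c]|g|^2\\
&+\big(|g|^4-2R(u)|g|^2\big)[c]\;=\;-\tfrac12[c]|g|^4 .
\end{align*}
Thus $\cA(u'_{z,\zeta})\to\Phi(z)+\Psi(\zeta)$ uniformly on $P\times\{|\zeta|\le r\}$.

For large $N$, all maxima of the new function lie arbitrarily close to the product of the sets where $\Phi$ and $\Psi$ are maximal. They are in particular interior, so the new family is regular. The remaining assertions follow from Lemma \ref{wave} ii) and $|u'-v|_0\to0$.
\end{proof}

\section{From finitely to infinitely many waves}

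We can now empty the reservoir.

\begin{proposition}\label{limit}
For almost every $\mu\in[0,\omega)$ and every integer $p\geq1$ there is $u\in\IW$ with $\cF(u)=0$ and $R(u)\equiv0$. It has nonzero Fourier coefficients at two sites whose time frequencies differ by $1$ modulo $p$.
\end{proposition}

\begin{proof}
Choose $\mu$ such that Propositions \ref{equal} and \ref{add} apply and the family $u=0$ is regular. Starting from this family, we construct a sequence of regular families at $\mu$. Let $Z_n\subset\IW$ be the compact set of maximizers of the $n$-th family. By Propositions \ref{solves}, \ref{equal} and \ref{relaxed} iii), all elements of $Z_n$ solve the relaxed equation and have the same constant reservoir $R_n$. We have $Z_0=\{0\}$ and $R_0=M$.

Suppose that $R_n>0$. Put
$$I_n=\min(I_*,R_n/2),\qquad\eps_n=\min\Big(\frac{I_n}4,\ \frac{2^{-n}}{20}\min_{i\le n}\sqrt{I_i}\Big).$$
Apply Proposition \ref{add} with $I=I_n$, $\eps=\eps_n$ and $k_0=n$. Choose the new site $\nu^{(n)}$ on a line beyond all earlier ones. Then
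$$0<R_n-\tfrac54I_n\le R_{n+1}\le R_n-\tfrac14I_n .$$
So the construction continues. After finitely many steps $I_n=R_n/2$, and from then on $R_{n+1}\le\frac78R_n$. In particular $R_n\to0$ and $\sum_n\sqrt{I_n}<\infty$.

Every element of $Z_{n+1}$ lies within $2\sqrt{I_n}+\eps_n$ of $Z_n$ in $\IW$, and these numbers are summable. Any sequence $u_n\in Z_n$ is therefore totally bounded in $\IW$. Let $u$ be the limit of a subsequence. The convergence is uniform, so $\cF(u)=0$ in the sense of distributions and $R(u)\equiv0$.

On $Z_{n+1}$ the coefficient at $\nu^{(n)}$ has modulus at least $\sqrt{I_n}/3$. Later waves lie on other lines, and the later errors add up to at most $\sqrt{I_n}/10$. Hence $\hat u(\nu^{(n)})\neq0$ for all $n$. The sites $\nu^{(0)}$ and $\nu^{(1)}$ have the required property.
\end{proof}

\begin{proof}\emph{(of Theorem \ref{main})}
Propositions \ref{limit} and \ref{relaxed} iv) give, for almost every $\mu\in[0,\omega)$, a continuous solution $U$ of mass $M$ with multiplier \eqref{multiplier}. This formula depends only on $\mu$ modulo $\omega$, so the same holds for almost every real $\mu$. A fixed point in $\IP_M$ determines both $\lambda$ and $\la c|U|^2\ra$, and therefore determines $\mu$ modulo $\omega$. Different $\mu\in[0,\omega)$ thus give different fixed points, and there is a continuum of them. This proves i).

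For ii), apply the same argument with $pT$ in place of $T$. It gives a continuum of fixed points of $\phi_T^p$. Suppose that one of them has period $p'$, a proper divisor of $p$. Then $U$ is multiplied by a constant phase after time $p'T$. Consequently $[V]+2[c|U|^2]$ has period $p'T$, and $u=e^{i\Theta}U$ is also multiplied by a constant phase after that time. In the rescaled time variable this is the shift by $2\pi p'/p$. It follows that all time frequencies of $u$ are congruent modulo $p/p'$. This contradicts the last assertion of Proposition \ref{limit}.
\end{proof}

\section{Appendix: The Nash--Moser iteration}

We use the classical iteration of Moser \cite{Mo}. We include the proof because its threshold must not depend on $N$. The notation is that of Section 5, and $\tau=12$.

\begin{lemma}\label{NM}
Let $v_0$ be smooth, with $\|v_0\|_s+\|Q\cF(v_0)\|_s\le C_s$ for all $s$. Assume that the conclusion of Lemma \ref{inverse} holds for all smooth $u$ with $\|u-v_0\|_\tau\le\kappa'$.

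For every $\kappa''\in(0,\kappa']$ there is $\eps>0$, depending only on $\kappa''$ and the constants in these hypotheses, with the following property. If $\|Q\cF(v_0)\|_\tau\le\eps$, then there is a smooth $u$ with
$$Q\cF(u)=0,\qquad(1-Q)(u-v_0)=0,\qquad\|u-v_0\|_\tau\le\kappa'' .$$
If $v_0$ depends continuously on a parameter and the hypotheses hold uniformly, then $u$ depends continuously on that parameter in $C^\infty$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be large and $\theta_{n+1}=\theta_n^{3/2}$. Let $S_n$ be the projection onto the sites with $w\le\theta_n$. Define
$$f_n=Q\cF(v_n),\qquad h_n=(Q\cL(v_n))^{-1}f_n,\qquad v_{n+1}=v_n-S_nh_n,$$
and put
$$\eps_n=\|f_n\|_\tau,\qquad B_n^s=1+\|v_n\|_{s+\tau}+\|f_n\|_{s+\tau}.$$
Suppose that $\|v_n-v_0\|_\tau\le\kappa'$ and $\eps_n\le\theta_n^{-5\tau}$. Then $\|h_n\|_0\le C\eps_n$ and $\|h_n\|_s\le C_sB_n^s$.

Since $S_n$ commutes with $D$ and $Q$, we have, with $\cP=\cP(v_n)$,
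$$f_{n+1}=(1-S_n)f_n+Q(S_n\cP-\cP S_n)h_n+Q\cT_n .$$
Here $\cT_n$ is the Taylor remainder of the cubic map $\cN$ at the increment $-S_nh_n$. The unbounded operator $D$ no longer appears in this formula. The product estimate gives
$$B_{n+1}^s\le C_s\theta_n^\tau B_n^s .$$
Writing $S_n\cP-\cP S_n=\cP(1-S_n)-(1-S_n)\cP$, it also gives
$$\eps_{n+1}\le C\theta_n^{2\tau}\eps_n^2+C_s\theta_n^{\tau-s}B_n^s\qquad(s\ge\tau).$$

Take $s=12\tau$ and $\eps=\theta_0^{-5\tau}$. If $\theta_0$ is large, induction shows that
$$B_n^{12\tau}\le\theta_n^{3\tau},\qquad\eps_n\le\theta_n^{-5\tau},\qquad\|v_{n+1}-v_n\|_\tau\le C\theta_n^{-4\tau}.$$
In particular all iterates stay within $\kappa''$ of $v_0$.

For any other $s$, the recursion for $B_n^s$ gives $B_n^s\le C_s'\theta_n^{3\tau}$. Interpolating between the norms of order $0$ and $2s$, we obtain $\|v_{n+1}-v_n\|_s\le C_s''\theta_n^{-\tau}$. Hence $v_n$ converges in $C^\infty$ to a solution. The iterates depend continuously on parameters, by \eqref{tame} and the resolvent identity, and the convergence is uniform.
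\end{proof}

\begin{thebibliography}{BGR}
\bibitem[Ab]{Ab} Abbondandolo, A., \emph{A symplectic Hilbert hotel.} arXiv:2611.29607, 2026.
\bibitem[Be]{Be} Berti, M., \emph{Nonlinear Oscillations of Hamiltonian PDEs.} Birkh\"auser, 2007.
\bibitem[BGR]{BGR} Bernier, J., Gr\'ebert, B., Robert, T., \emph{Infinite dimensional invariant tori for nonlinear Schr\"odinger equations.} arXiv preprint, 2024.
\bibitem[BMP]{BMP} Biasco, L., Massetti, J.~E., Procesi, M., \emph{Small amplitude weak almost periodic solutions for the 1D NLS.} Duke Math. J. 172, 2023.
\bibitem[Bo1]{Bo1} Bourgain, J., \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I.} Geom. Funct. Anal. 3, pp. 107--156, 1993.
\bibitem[Bo2]{Bo2} Bourgain, J., \emph{Approximation of solutions of the cubic nonlinear Schr\"odinger equations by finite-dimensional equations and nonsqueezing properties.} Int. Math. Res. Not., pp. 79--88, 1994.
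\bibitem[Bo3]{Bo3} Bourgain, J., \emph{Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations.} Ann. Math. 148, pp. 363--439, 1998.
\bibitem[CW]{CW} Craig, W., Wayne, C.~E., \emph{Newton's method and periodic solutions of nonlinear wave equations.} Comm. Pure Appl. Math. 46, pp. 1409--1498, 1993.
\bibitem[Fa1]{Fa1} Fabert, O., \emph{Floer theory for Hamiltonian PDE using model theory.} arXiv:1507.00482, 2015.
\bibitem[Fa2]{Fa2} Fabert, O., \emph{Hamiltonian Floer theory for nonlinear Schr\"odinger equations and the small divisor problem.} arXiv:1904.08830, 2019.
\bibitem[FL]{FL} Fabert, O., Lamoree, N., \emph{Time-periodic solutions of Hamiltonian PDEs using pseudoholomorphic curves.} arXiv:1908.03165, 2019.
\bibitem[Fo]{Fo} Fortune, B., \emph{A symplectic fixed point theorem for $\IC\IP^n$.} Invent. Math. 81, pp. 29--46, 1985.
\bibitem[Ho]{Ho} Howland, J.~S., \emph{Floquet operators with singular spectrum I, II.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. 50, 1989.
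\bibitem[KP]{KP} Kuksin, S., P\"oschel, J., \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation.} Ann. Math. 143, pp. 149--179, 1996.
\bibitem[Mol]{Mol} Molinet, L., \emph{On ill-posedness for the one-dimensional periodic cubic Schr\"odinger equation.} Math. Res. Lett. 16, pp. 111--120, 2009.
\bibitem[Mo]{Mo} Moser, J., \emph{A new technique for the construction of solutions of nonlinear differential equations.} Proc. Nat. Acad. Sci. USA 47, pp. 1824--1831, 1961.
\bibitem[OS]{OS} Oh, T., Sulem, C., \emph{On the one-dimensional cubic nonlinear Schr\"odinger equation below $L^2$.} Kyoto J. Math. 52, pp. 99--115, 2012.
\bibitem[Po]{Po} P\"oschel, J., \emph{On the construction of almost periodic solutions for a nonlinear Schr\"odinger equation.} Ergodic Theory Dynam. Systems 22, pp. 1537--1549, 2002.
\bibitem[Ra]{Ra} Rabinowitz, P., \emph{Free vibrations for a semilinear wave equation.} Comm. Pure Appl. Math. 31, pp. 31--68, 1978.
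\bibitem[St]{St} Struwe, M., \emph{The existence of surfaces of constant mean curvature with free boundaries.} Acta Math. 160, pp. 19--64, 1988.
\bibitem[We]{We} Weyl, H., \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins.} Math. Ann. 77, pp. 313--352, 1916.
\end{thebibliography}

\end{document}
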